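# A short proof of the limit shape theorem for minimal difference partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev and Yakubovich found the limit shape of uniformly random partitions whose successive differences are bounded below by a given sequence of gaps. We give a short, self-contained proof of their theorem. It rests on the logarithmic asymptotics of one generating function, obtained by dominated convergence. It needs no local limit estimate and no study of the number of parts. It also gives a stronger result: the gaps need only have a Cesàro mean, and deviations have probability at most $e^{-c\sqrt n}$.

## 1. Introduction

### The theorem

Fix non-negative integers $q_0,q_1,\dots$ with $q_0\ge1$. A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_k>0)$, extended by zeros, is *admissible* if
$$\lambda_j-\lambda_{j+1}\ge q_{k-j}\qquad(1\le j\le k).$$
Let $\Lambda$ be the set of admissible partitions, including the empty one, and write $|\lambda|=\sum_i\lambda_i$. Let $p(n)$ be the number of admissible partitions of $n$, and let $\nu_n$ be the uniform probability measure on them, for $n\ge q_0$.

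Put $Q_j=q_0+\dots+q_{j-1}$, with $Q_j=0$ for $j\le0$. Our only assumption is
$$Q_j/j\longrightarrow q\in[0,\infty).\tag{1}$$
Write $x_+=\max(x,0)$, and for $t>0$ define
$$\psi(t)=-qt-\log(1-e^{-t}),\qquad \varphi=\psi_+,\qquad \Phi(t)=\int_0^t\varphi(s)\,ds,\qquad \theta=\sqrt{\Phi(\infty)}.$$
The function $\psi$ is strictly decreasing. It has a zero $T_q$ if $q>0$ and is everywhere positive if $q=0$. The boundary of the Young diagram of $\lambda$, scaled by a factor $z>0$, is
$$y_z(t)=z\,\lambda_{\lfloor t/z\rfloor+1}.$$

**Theorem 1.** *Assume (1), and let $z_n=\theta/\sqrt n$. For all $t_0,\varepsilon>0$ there is $c>0$ such that, for all large $n$,*
$$\nu_n\Big\{\sup_{t\ge t_0}|y_{z_n}(t)-\varphi(t)|>\varepsilon\Big\}\le e^{-c\sqrt n}.$$

Replacing $t$ by $\theta t$ and dividing by $\theta$ gives the unit-area form: $n^{-1/2}\lambda_{\lfloor t\sqrt n\rfloor+1}$ converges in probability to $\theta^{-1}\varphi(\theta t)$, uniformly for $t\ge t_0$.

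### Previous results

The limit shapes of unrestricted partitions and of partitions into distinct parts are classical; see Vershik [13]. Their large deviations were found by Dembo, Vershik and Zeitouni [5]. Constant gap $2$ was treated by Romik [11]. For an arbitrary constant gap, the curve was derived by physical arguments by Comtet, Majumdar, Ouvry and Sabhapandit [3, 4], and through bijections by DeSalvo and Pak [6].

The theorem for variable gaps is due to Bogachev and Yakubovich [1, Theorems 1.1 and 4.4]. They assume $Q_j=qj+O(j^\beta)$ for some $\beta<1$, and obtain the bound $\exp(-cn^{1/2-\delta})$ for each $\delta>0$. Their proof has three components:

1. concentration of the number of parts under a Boltzmann measure, with separate arguments for $q>0$ and $q=0$;
2. concentration of the diagram given the number of parts;
3. a local lower bound for the distribution of $|\lambda|$, proved by Fourier inversion.

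A second argument [1, §5] gives convergence in probability when $q>0$. It still uses the first and third components, through the law of large numbers for the number of parts. It also uses the fixed-length limit shape theorem of Vershik and Yakubovich [14]. I know of no other proof for variable gaps.

Petrov [10] gave elementary proofs of limit shape theorems for multiplicative measures and for partitions in a box, and Bridges [2] adapted his method to unimodal sequences. Those results do not cover the present model, in which the constraint on a part depends on the number of smaller parts.

### What is new

The proof below uses none of the three components listed above. We tilt the generating function by *the sum of the $r$ largest parts*. The tilted series is a sum over the number of parts $k$ of terms $\exp(g_1+\dots+g_k)$, where the $g_j$ do not depend on $k$. Its logarithm is asymptotic to $\sum_j(g_j)_+$, which is a Riemann sum. This one computation controls both the size and the shape of the partition, and it treats $q=0$ and $q>0$ together.

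The statement also improves on [1] in two ways. Assumption (1) has no error term, and the speed $\sqrt n$ is optimal. The first improvement settles a case left as a conjecture in [1, §6.2]; see Section 4. The same computation proves the fixed-length theorem [1, Theorem 4.2]; see Section 3.

The other ingredients are standard, and we prove them where they are used. Boltzmann measures on partitions come from Fristedt [8] and Vershik [13]. The untilted case of the product formula (3) is in [1, §2.1]. Step 2 is the usual derivation of concentration from a differentiable free energy, as in Ellis [7]. Step 3 is an elementary Tauberian argument of a kind that goes back to Hardy and Ramanujan [9]. That logarithmic asymptotics can replace a local limit theorem is the principle behind [10] and [2].

## 2. Proof of Theorem 1

For $z>0$ and $t\in(0,\infty]$ put
$$r=\lfloor t/z\rfloor,\qquad S_t=z^2(\lambda_1+\dots+\lambda_r).$$
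Up to rounding, $S_t$ is the area of the scaled diagram to the left of $t$. For $t=\infty$ we take $r=\infty$, so that $S_\infty=z^2|\lambda|$.

### Step 1. The generating function

Fix $t\in(0,\infty]$ and $u\in[-\frac12,\frac12]$, and let
$$F(z,u)=\sum_{\lambda\in\Lambda}e^{-z|\lambda|-uS_t/z}.$$
Let $F_k(z,u)$ be the contribution of the partitions with exactly $k$ parts.

**Lemma.** *We have*
$$\lim_{z\downarrow0}z\log F(z,u)=L(u):=\theta^2-\frac{u}{1+u}\,\Phi\big((1+u)t\big).\tag{2}$$

*Proof.* The weight of $\lambda$ is $\exp(-z\sum_i a_i\lambda_i)$, where $a_i=1+u$ for $i\le r$ and $a_i=1$ for $i>r$. Put
$$A_j=\sum_{i=1}^ja_i=j+u\min(j,r),\qquad R_j=\sum_{i=1}^ja_iq_{j-i}=Q_j+u\,(Q_j-Q_{j-r}).$$
Since $\frac12\le a_i\le\frac32$ and $q_0\ge1$, we have $A_j\ge j/2$ and $\frac12\le R_j\le\frac32Q_j$.

An admissible partition with $k$ parts is specified by choosing the integers $d_j=\lambda_j-\lambda_{j+1}\ge q_{k-j}$ freely, for $1\le j\le k$. Moreover $\sum_i a_i\lambda_i=\sum_j A_jd_j$. Summing geometric series gives
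$$F_k=\prod_{j=1}^k\frac{e^{-zA_jq_{k-j}}}{1-e^{-zA_j}}=e^{g_1+\dots+g_k},\qquad g_j:=-zR_j-\log(1-e^{-zA_j}).\tag{3}$$
The second equality holds because $\sum_{j\le k}A_jq_{k-j}$ and $\sum_{j\le k}R_j$ both equal the sum of $a_iq_l$ over $i\ge1$, $l\ge0$, $i+l\le k$.

Let $G_z(s)=g_{\lceil s/z\rceil}$ for $s>0$, so that $z\log F_k=\int_0^{zk}G_z(s)\,ds$. Let $A(s)=s+u\min(s,t)$. For fixed $s$ and $j=\lceil s/z\rceil$, assumption (1) gives $zQ_j\to qs$ and $zQ_{j-r}\to q(s-t)_+$ as $z\downarrow0$. Thus $zA_j\to A(s)$ and $zR_j\to qA(s)$. Together with the bounds on $A_j$ and $R_j$, this gives
$$G_z(s)\to\psi(A(s)),\qquad -\tfrac32zQ_{\lceil s/z\rceil}\le G_z(s)\le-\tfrac z2-\log(1-e^{-s/2}).$$
The lower bound is bounded on bounded intervals, uniformly in $z\le1$. The function $-\log(1-e^{-s/2})$ is integrable on $(0,\infty)$. These facts justify the two uses of dominated convergence that follow.

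*Lower bound.* If $zk\to b\in(0,\infty)$, then
$$z\log F_k\longrightarrow\int_0^b\psi(A(s))\,ds.\tag{4}$$
Use $F\ge F_k$, and let $b$ increase to the end of the interval on which $\psi\circ A>0$. This gives $\liminf z\log F\ge\int_0^\infty\varphi(A(s))\,ds$.

*Upper bound.* By (3), $F_k\le e^{-zk/2}\exp\sum_{j\ge1}(g_j+z/2)_+$ for every $k\ge0$. Summing over $k$, we get
$$z\log F\le-z\log(1-e^{-z/2})+\int_0^\infty\big(G_z(s)+\tfrac z2\big)_+\,ds\longrightarrow\int_0^\infty\varphi(A(s))\,ds.$$

In the last integral, the range $s<t$ contributes $\Phi((1+u)t)/(1+u)$ and the range $s>t$ contributes $\theta^2-\Phi((1+u)t)$. Their sum is $L(u)$. ∎

### Step 2. Concentration of the areas

Write $F(z)=F(z,0)$, which does not depend on $t$. Define a probability measure on $\Lambda$ by $P_z(\lambda)=e^{-z|\lambda|}/F(z)$. The expectation of $e^{-uS_t/z}$ is $F(z,u)/F(z)$. For $\eta>0$ and $0<|u|\le\frac12$, Markov's inequality and the Lemma therefore give
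$$\limsup_{z\downarrow0}\,z\log P_z\big\{u\,(S_t-\Phi(t))\le-|u|\eta\big\}\le L(u)-L(0)+u\Phi(t)-|u|\eta.$$
By (2), $L'(0)=-\Phi(t)$, so the right side is negative for small $u$ of either sign. Hence, for each $t\in(0,\infty]$ and $\eta>0$, there is $c>0$ such that
$$P_z\{|S_t-\Phi(t)|\ge\eta\}\le e^{-c/z}\qquad\text{for all small }z.\tag{5}$$

### Step 3. Fixing the size

Adding $1$ to the largest part is injective and preserves admissibility. So $p(m)\le p(n)$ for $1\le m\le n$.

Fix $\delta\in(0,\frac12)$ and put $w=(1+\delta)z_n$. By (5) with $t=\infty$, the ratio $|\lambda|/n$ converges in $P_w$-probability to $(1+\delta)^{-2}$, which lies in $(1-2\delta,1)$. For large $n$ it follows that
$$\tfrac12F(w)\le\sum_{(1-2\delta)n\le m\le n}p(m)e^{-wm}\le n\,p(n)\,e^{-(1-2\delta)wn}.\tag{6}$$
The Lemma gives $\log F(w)\sim\theta^2/w$, so
$$\liminf_{n\to\infty}\frac{\log p(n)}{\sqrt n}\ge\frac{\theta}{1+\delta}+(1-2\delta)(1+\delta)\theta.$$
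The right side tends to $2\theta$ as $\delta\downarrow0$. On the other hand, $z_nn+\log F(z_n)\sim2\theta\sqrt n$. Therefore
$$P_{z_n}\{|\lambda|=n\}=\frac{p(n)e^{-z_nn}}{F(z_n)}=e^{-o(\sqrt n)}.\tag{7}$$

The measure $\nu_n$ is $P_{z_n}$ conditioned on $|\lambda|=n$. Dividing (5), at $z=z_n$, by (7) shows that for each $t$ and $\eta$ there is $c>0$ with
$$\nu_n\{|S_t-\Phi(t)|\ge\eta\}\le e^{-c\sqrt n}\qquad\text{for all large }n.\tag{8}$$

### Step 4. From areas to heights

The parts are non-increasing, so for $0<z<h<t<\infty$,
$$\frac{S_{t+h}-S_t}{h+z}\le y_z(t)\le\frac{S_t-S_{t-h}}{h-z}.$$
Given $t$, choose $h$ so that $(\Phi(t+h)-\Phi(t))/h$ and $(\Phi(t)-\Phi(t-h))/h$ are both within $\varepsilon/4$ of $\varphi(t)$. Apply (8) at $t-h$, $t$ and $t+h$, with $\eta=\varepsilon h/16$. For some $c>0$ and all large $n$, we obtain
$$\nu_n\{|y_{z_n}(t)-\varphi(t)|>\varepsilon/2\}\le e^{-c\sqrt n}.$$

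Finally, choose $t_0<t_1<\dots<t_m$ with $\varphi(t_{i-1})-\varphi(t_i)\le\varepsilon/2$ and $\varphi(t_m)\le\varepsilon/2$. Both $y_{z_n}$ and $\varphi$ are non-negative and non-increasing. If they differ by at most $\varepsilon/2$ at every $t_i$, then they differ by at most $\varepsilon$ on $[t_0,\infty)$. A union bound over these finitely many points proves Theorem 1. ∎

## 3. A prescribed number of parts

This section is not needed for Theorem 1. Let $p(n,k)$ be the number of admissible partitions of $n$ with exactly $k$ parts, and let $\nu_{n,k}$ be the uniform measure on them.

For $b\in(0,\infty)$ put
$$\varphi_b(t)=(\psi(t)-\psi(b))_+,\qquad \theta(b)^2=\int_0^b\varphi_b(t)\,dt=-\int_0^bs\,\psi'(s)\,ds.$$
Then
$$\frac{\theta(b)^2}{b^2}=\frac q2+\int_0^1\frac{v\,dv}{e^{bv}-1},$$
which is continuous in $b$ and strictly decreasing from $\infty$ to $q/2$. So for each $\tau\in(0,\sqrt{2/q})$ there is a unique $T>0$ with $T=\tau\,\theta(T)$. Here $\sqrt{2/q}=\infty$ if $q=0$.

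**Theorem 2.** *Assume (1).*

*(a) If $k_n/\sqrt n\to\tau\in(0,\sqrt{2/q})$, the bound of Theorem 1 holds for $\nu_{n,k_n}$, with $z_n=T/k_n$ and with $\varphi_T$ in place of $\varphi$.*

*(b) If $q=0$, $k_n/\sqrt n\to\infty$ and $Q_1+\dots+Q_{k_n}=o(n)$, the bound of Theorem 1 holds for $\nu_{n,k_n}$, with $z_n$ and $\varphi$ unchanged.*

This contains [1, Theorem 4.2]. Indeed, the hypotheses there in case (b) are $Q_j=O(j^\beta)$ and $k_n^{1+\beta}=O(n^{1-\delta})$, which imply $Q_1+\dots+Q_{k_n}=o(n)$.

*Proof.* Replace $F$ by $F_{k_n}$, and condition the measures $P_z$ on having $k_n$ parts. Adding $1$ to the largest part preserves the number of parts, so $p(m,k_n)$ is non-decreasing in $m$.

(a) Fix $b>0$ and take the scale $w=b/k_n$. By (4),
$$w\log F_{k_n}(w,u)\longrightarrow L_b(u):=\int_0^b\psi\big(s+u\min(s,t)\big)\,ds.$$
Since $s\psi'(s)$ is bounded on bounded intervals, we may differentiate under the integral sign. By Fubini's theorem,
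$$L_b'(0)=\int_0^b\min(s,t)\,\psi'(s)\,ds=-\int_0^t\varphi_b(s)\,ds.$$
Step 2 now gives (5) along the sequence $w$, with $\int_0^t\varphi_b$ in place of $\Phi(t)$. In particular, $|\lambda|/n\to\tau^2\theta(b)^2/b^2$ in $P_w$-probability.

Fix $\delta\in(0,\frac12)$. For all $b>T$ close enough to $T$, this limit lies in $(1-2\delta,1)$. Then (6) holds with $F_{k_n}$ and $p(\cdot,k_n)$, and gives
$$\liminf_{n\to\infty}\frac{\log p(n,k_n)}{\sqrt n}\ge\frac{\tau L_b(0)}{b}+(1-2\delta)\frac b\tau.$$
Let $b\downarrow T$ and then $\delta\downarrow0$. The right side tends to
$$\frac{\tau L_T(0)}{T}+\frac T\tau=\lim_{n\to\infty}\frac{\log F_{k_n}(z_n,0)+z_nn}{\sqrt n}.$$
This proves the analogue of (7), and hence of (8). Step 4 applies with $\varphi_T$ in place of $\varphi$.

(b) Let $w$ be any fixed positive multiple of $n^{-1/2}$. Then $wk_n\to\infty$, and
$$0\le w^2\sum_{j\le k_n}R_j\le\tfrac32w^2\sum_{j\le k_n}Q_j\longrightarrow0.$$
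By (3) and dominated convergence, using $q=0$,
$$w\log F_{k_n}(w,u)=o(1)-\int_0^{wk_n}\log\big(1-e^{-wA_{\lceil s/w\rceil}}\big)\,ds\longrightarrow\int_0^\infty\varphi(A(s))\,ds=L(u).$$
Thus the Lemma holds for $F_{k_n}$ along every such sequence $w$. These are the only sequences used to derive (8), so Steps 2–4 apply unchanged. ∎

## 4. Consequences

**The speed is optimal.** By (7), $\log p(n)\sim2\theta\sqrt n$. If $\varepsilon<\varphi(t_0)$, the one-part partition $(n)$ belongs to the event in Theorem 1 for large $n$. That event therefore has probability at least $e^{-(2\theta+o(1))\sqrt n}$.

**The number of parts.** For $q>0$, the law of large numbers for the number of parts $K$ follows from the limit shape. Let $0<\eta<T_q$.

- If $z_nK\le T_q-\eta$, then $y_{z_n}(T_q-\eta)=0$, whereas $\varphi(T_q-\eta)>0$.
- If $z_nK\ge T_q+\eta$, then admissibility gives $y_{z_n}(T_q)\ge z_nQ_{\lfloor\eta/z_n\rfloor}\to q\eta>0$, whereas $\varphi(T_q)=0$.

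By Theorem 1, both events have probability at most $e^{-c\sqrt n}$ for large $n$. Hence $K/\sqrt n\to T_q/\theta$ in probability. The finer estimates for $K$ in [1, §3] are not reproved here.

**Random gaps.** If the gap sequence is random and satisfies (1) almost surely, Theorem 1 applies to almost every realization. In the model of [1, §6.2],
$$Q_k=ak+bX_k+o(k),$$
where $a,b$ are constants and $X$ is a nearest-neighbour random walk on $\mathbb Z$ in an i.i.d. random environment. Solomon's theorem [12, Theorem 1.16] states that $X_k/k$ converges almost surely to a constant $v$. So the limit shape theorem holds almost surely, with $q=a+bv$. This includes the borderline regime $\varkappa=1$ of [1], where the available error bound is of order $k/\log k$ and the limit shape was left as a conjecture.
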